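\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\tri}{tri}
\DeclareMathOperator{\zip}{zip}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\pagestyle{plain}

\title{A structural formula for the Ray--West correction term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a permutation $\beta$ of length $m$, let $g_k(\beta)$ be the number of permutations of length $m+k$ which contain $\beta$ as a pattern. Ray and West proved that $g_2(\beta)$ is a fixed polynomial in $m$ minus a correction term $j(\beta)$, which they obtained from a case analysis. Vatter asked for a structural interpretation of $j(\beta)$ and for a formula for $g_3(\beta)$. We solve the first problem by showing that $j(\beta)$ counts the intervals of $\beta$ which satisfy a simple condition on their descents and inverse descents. We solve the second for all but a proportion $O(1/m)$ of the patterns of length $m$. For every $k$ we also find $g_k(\beta)$ exactly when a graph associated with $\beta$ has no short cycles. The method resembles the reduction to canonical form used by Baker-Jarvis and Sagan to prove shuffle compatibility. We move one copy of $\beta$ to another a letter at a time, and the correction terms count the ways in which this process can get stuck.
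\end{abstract}

\section{Introduction}

Write $[n]=\{1,2,\ldots,n\}$ and let $\fS_n$ be the set of permutations $\pi=\pi_1\pi_2\ldots\pi_n$ of $[n]$. We identify $\pi$ with its set of \emph{points} $(i,\pi_i)$. The position and value of a point $p$ are denoted $x(p)$ and $y(p)$, and in examples a point is named by its value. The \emph{pattern} of a set of points is the permutation having the same relative order, and $\pi$ \emph{contains} $\beta$ if some set of its points has pattern $\beta$. Otherwise $\pi$ \emph{avoids} $\beta$. For $\beta\in\fS_m$ with $m\ge1$, put
$$
\cG_k(\beta)=\{\pi\in\fS_{m+k}\mid \pi\text{ contains }\beta\}
\qquad\text{and}\qquad g_k(\beta)=\#\cG_k(\beta).
$$
We call $k$ the \emph{codimension}. Two patterns of length $m$ are \emph{Wilf equivalent} if their values of $g_k$ agree for every $k$.

The \emph{descent set} of $\pi$ is $\Des\pi=\{i\mid\pi_i>\pi_{i+1}\}$, and the \emph{complement} $\pi^c$ is obtained by replacing each $\pi_i$ with $n+1-\pi_i$. An \emph{interval} of $\pi$ is a set of points whose positions are consecutive and whose values are consecutive. We allow $\pi$ itself as an interval. A permutation is \emph{indecomposable} if there is no $i<n$ with $\{\pi_1,\ldots,\pi_i\}=[i]$. The next definition gives the statistic at the center of this paper.

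\begin{defn}
A permutation $\gamma$ of length at least two is a \emph{zipper} if it is indecomposable, it avoids $321$, and each of $\Des\gamma$ and $\Des\gamma^{-1}$ is an arithmetic progression with difference two (possibly having one term). Let $\zip(\beta)$ be the number of intervals of $\beta$ whose pattern is a zipper plus the number of intervals of $\beta^c$ whose pattern is a zipper.\hfill$\square$
\end{defn}

The zippers of length at most four are
$$
21,\quad 231,\quad 312,\quad 2341,\quad 2413,\quad 3142,\quad 3412,\quad 4123.
$$
On the other hand $31452$ is not a zipper, since its descent set is $\{1,4\}$. For example $\zip(1342)=2$ because of the intervals $34$ and $342$, while $\zip(1324)=3$ because of $32$, $132$ and $324$. An interval is counted twice exactly when its pattern is $2413$ or $3142$.

It is a classical fact, going back to Pratt~\cite{Pratt}, that $g_1(\beta)=m^2+1$ for every $\beta\in\fS_m$. Ray and West~\cite{RW} proved that
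\begin{equation}
\label{eq-RW}
g_2(\beta)=\frac{m^4+2m^3+m^2+4m+4}{2}-j(\beta)
\end{equation}
for an integer $j(\beta)$ with $0\le j(\beta)\le m-1$, and they began the study of $g_k$ for fixed $k$ and large $m$. Their description of $j(\beta)$ comes out of a lengthy classification of the ways in which different insertions into $\beta$ can produce the same permutation. In a recent survey, Vatter~\cite[Problems 3.7 and 3.8]{Vatter} asked for a structural interpretation of $j(\beta)$, preferably through familiar permutation statistics, and for a formula for $g_3(\beta)$.

Our main result, Theorem~\ref{thm-two}, settles the first problem:
$$
j(\beta)=\zip(\beta).
$$
For instance, it gives $720-208=512$ permutations of length six avoiding $1342$ and $720-207=513$ avoiding $1324$. The proof does not use the work of Ray and West, and it goes further in three ways. First, it refines~\eqref{eq-RW} by descent sets. Second, it identifies the polynomial in~\eqref{eq-RW} as the case $k=2$ of an explicit family $P_k(m)$, and shows that $g_k(\beta)=P_k(m)$ for suitable patterns in every codimension. Third, it yields an exact formula for $g_3(\beta)$ which is valid for almost all $\beta$. We do not obtain $g_3(\beta)$ for every $\beta$, so Vatter's second problem is only partly solved here.

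The method has a parallel in the work of Baker-Jarvis and Sagan~\cite{BS}. They compare sets of shuffles by reducing to a canonical form through small moves, each of which exchanges two values or shifts a single descent or peak. A permutation containing $\beta$ is a shuffle of a copy of $\beta$ with the remaining letters, usually in only one way but sometimes in many. We choose one copy as canonical and try to reach it from the others by changing one letter at a time. In~\cite{BS} the reduction always succeeds. Here it can fail, and the failures turn out to be what $j(\beta)$ counts.

Section~\ref{sec-def} collects the objects used in the proofs, and Section~\ref{sec-gen} sets up the reduction. Codimensions two and three are treated in Sections~\ref{sec-two} and~\ref{sec-three}. Section~\ref{sec-all} contains results valid in any codimension, and the last section lists some open questions.

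\section{Pattern containment definitions}
\label{sec-def}

Fix $\beta\in\fS_m$ and $\pi\in\fS_{m+k}$. The elements of $[m]$ will be called \emph{roles}.

\begin{enumerate}
\item[(i)] The \emph{incidence graph} $G(\beta)$, which is standard in work on pattern matching~\cite{AR}, is a multigraph whose vertices are the roles. It has a \emph{horizontal} edge between $i$ and $i+1$ for each $i<m$, and a \emph{vertical} edge between $i$ and $h$ whenever $\beta_h=\beta_i+1$. A cycle of length two is a \emph{bond} and a cycle of length three is a \emph{triangle}. Their numbers are
\begin{align*}
\bd(\beta)&=\#\{i : |\beta_i-\beta_{i+1}|=1\},\\
\tri(\beta)&=\#\{i : |\beta_i-\beta_{i+2}|=1\}+\#\{i : |\beta^{-1}_i-\beta^{-1}_{i+2}|=1\}.
\end{align*}
For example, $\bd(231)=1$ and $\tri(231)=2$.

\item[(ii)] A \emph{copy} of $\beta$ in $\pi$ is a sequence $A=(A_1,\ldots,A_m)$ of points which satisfies one inequality for each edge of $G(\beta)$. For a horizontal edge it is $x(A_i)<x(A_{i+1})$, and for a vertical edge with $\beta_h=\beta_i+1$ it is $y(A_i)<y(A_h)$. We say that $A_i$ \emph{plays} role $i$, and we also write $A$ for the underlying set. Since only $k$ points are omitted,
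\begin{equation}
\label{eq-shift}
i\le x(A_i)\le i+k\qquad\text{and}\qquad \beta_i\le y(A_i)\le\beta_i+k.
\end{equation}

\item[(iii)] A \emph{cell} is a sequence $F=(F_1,\ldots,F_m)$ of nonempty sets of points such that every choice of $A_i\in F_i$ gives a copy. These are the \emph{copies of $F$}. Let $\dim F=\sum_i(\#F_i-1)$ and
$$
\chi(\pi)=\sum_F(-1)^{\dim F},
$$
summed over all cells in $\pi$. This is the Euler characteristic of an analogue of Lov\'asz's Hom complex~\cite{BK}, although no topology will be needed. If $\beta=231$ and $\pi=2341$, then there are three copies and two cells of dimension one, namely $(\{2\},\{3,4\},\{1\})$ and $(\{2,3\},\{4\},\{1\})$. So $\chi(\pi)=1$.

\item[(iv)] Given copies $A$ and $B$, the digraph $\Gamma(A,B)$ has vertex set $M=\{i\mid A_i\ne B_i\}$. An edge of $G(\beta)$ between $i$ and $h$ belongs to $\Gamma(A,B)$, with direction $i\to h$, if its inequality fails for the points $B_i$ and $A_h$. This forces $i,h\in M$. Interchanging $A$ and $B$ reverses every edge. If $T\subseteq M$, then the sequence which uses $B_i$ for $i\in T$ and $A_i$ elsewhere is a copy if and only if no edge leaves $T$.

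A role $i\in M$ \emph{moves right} if $x(B_i)>x(A_i)$, and similarly for the other three directions. A horizontal edge $i\to i+1$ forces both of its ends to move right, and a horizontal edge $i+1\to i$ forces both to move left. So no edge receives two directions, and the horizontal edges of $\Gamma(A,B)$ form vertex-disjoint directed paths. The same is true of the vertical edges.

\item[(v)] If $B_i=A_h$ with $h\ne i$, then $h$ is the \emph{successor} of $i$. Suppose, for instance, that $i<h$. Then $x(B_e)\ge x(B_i)=x(A_h)\ge x(A_{e+1})$ for $i\le e<h$. The same reasoning applies in the other directions, so
\begin{equation}
\label{eq-paths}
\begin{array}{c}
\text{$\Gamma(A,B)$ has both a horizontal and a vertical directed path}\\
\text{from any role to its successor.}
\end{array}
\end{equation}
In particular, taking successors splits $M$ into chains, which we call \emph{tracks}. The number of tracks is $\#(B\setminus A)$, which is at most $k$. Similar chains were used by Bevan, Homberger and Tenner~\cite{BHT} to study deletions from a permutation.

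\item[(vi)] A \emph{lock} is an unordered pair of copies $\{A,B\}$ such that $\Gamma(A,B)$ is strongly connected and has at least two vertices. Its \emph{support} is $M$. If $\beta=231$ and $\pi=24153$, then the only copies are $A=(2,4,1)$ and $B=(4,5,3)$. They form a lock because of the cycle $1\to2\to3\to1$, and the tracks are $(1,2)$ and $(3)$. Here $\chi(\pi)=2$.
\end{enumerate}

Taking complements of both $\beta$ and $\pi$, or inverses of both, preserves all of these notions apart from the names of the roles and directions.

\section{A General Approach}
\label{sec-gen}

We will compute $g_k(\beta)$ in three steps.
\begin{enumerate}
\item[(i)] Sum $\chi(\pi)$ over $\fS_{m+k}$. This is a sum over shuffles and does not depend on $\beta$.
\item[(ii)] In each $\pi\in\cG_k(\beta)$, choose a canonical copy and move toward it one letter at a time. If there is no lock, this cancels every other cell and gives $\chi(\pi)=1$.
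\item[(iii)] Classify the locks with at most $k$ tracks, and find $\chi(\pi)$ when one is present.
\end{enumerate}
The first two steps are carried out in this section for all $k$. Let $a_d(m)$ be the coefficient of $t^d$ in $\left(\sum_{r\ge0}(r+1)!\,t^r\right)^m$, and define
\begin{equation}
\label{eq-P}
P_k(m)=\sum_{d=0}^k(-1)^d a_d(m)\binom{m+k}{k-d}^2(k-d)!.
\end{equation}
From $a_0=1$, $a_1=2m$, $a_2=2m^2+4m$ and $a_3=(4m^3+24m^2+44m)/3$ we obtain
\begin{align*}
P_1(m)&=m^2+1,\\
P_2(m)&=(m^4+2m^3+m^2+4m+4)/2,\\
P_3(m)&=(m^6+6m^5+10m^4+10m^3+37m^2+44m+36)/6.
\end{align*}

We will use the \emph{shuffle compatibility} of the descent set: the distribution of $\Des$ over the shuffles of two sequences of distinct integers, having no letter in common, depends only on their lengths and descent sets. This is implicit in work of Stanley and explicit in that of Gessel and Zhuang~\cite{GZ}. A proof by local moves is given in~\cite[Section~4]{BS}.

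\begin{lem}
\label{lem-sum}
We have $\sum_{\pi\in\fS_{m+k}}\chi(\pi)=P_k(m)$. Moreover, the sum of $\chi(\pi)$ over those $\pi\in\fS_{m+k}$ with $\Des\pi=S$ depends only on $m$, $k$, $S$ and $\Des\beta$.
\end{lem}

\begin{proof}
The points of a cell $F$ form a permutation $\beta'$ obtained from $\beta$ by replacing its $i$th point with an interval having the pattern of $F_i$. So a pair $(\pi,F)$ with $\dim F=d$ is specified by three choices. We choose the $m$ patterns, in $a_d(m)$ ways. We choose a sequence $\sigma$ of $k-d$ distinct elements of $[m+k]$, in $\binom{m+k}{k-d}(k-d)!$ ways. Then we write $\beta'$ on the remaining values and shuffle it with $\sigma$, in $\binom{m+k}{k-d}$ ways. This proves the first statement. The second follows from shuffle compatibility, because $\Des\beta'$ is determined by $\Des\beta$ and the $m$ patterns.
\end{proof}

Any cycle in $\Gamma(A,B)$ can be traced to a lock.

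\begin{lem}
\label{lem-cycle}
If $\Gamma(A,B)$ has a directed cycle, then $\pi$ has a lock $\{A',B'\}$ such that, on its support, $A'$ agrees with $A$ and $B'$ agrees with $B$.
\end{lem}

\begin{proof}
Let $L$ be the strong component containing the cycle, and let $T\supseteq L$ be the set of roles reachable from $L$. No edge leaves $T\setminus L$ and no edge leaves $T$. Let $A'$ and $B'$ be the copies obtained from $A$ by using the points of $B$ on $T\setminus L$ and on $T$, respectively. Then $\Gamma(A',B')$ is the restriction of $\Gamma(A,B)$ to $L$.
\end{proof}

We now give the reduction to a canonical copy. It is stated for a subset of the copies so that it can also be applied when there are locks.

\begin{lem}
\label{lem-reduce}
Let $\cC$ be a nonempty set of copies in $\pi$ with the following properties.
\begin{enumerate}
\item[(a)] If one copy of a cell is in $\cC$, then all of its copies are in $\cC$.
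\item[(b)] The digraph $\Gamma(A,B)$ has no directed cycle for any $A,B\in\cC$.
\end{enumerate}
Then the sum of $(-1)^{\dim F}$ over the cells whose copies are in $\cC$ equals $1$.
\end{lem}

\begin{proof}
Fix a canonical copy $A\in\cC$. For a cell $F$ with copies in $\cC$, let $R(F)$ be the set of roles $i$ with $F_i\ne\{A_i\}$. Call $i\in R(F)$ \emph{free} if, for every edge of $G(\beta)$ joining $i$ to a role $h$, the inequality of that edge holds for $A_i$ and every point of $F_h$.

We claim that if $R(F)\ne\emptyset$ then some role is free. If not, then for each $i\in R(F)$ we can choose a neighbor $h(i)$ and a point $q_i\in F_{h(i)}$ such that an inequality fails for $A_i$ and $q_i$. Since $A$ is a copy, $q_i\ne A_{h(i)}$ and so $h(i)\in R(F)$. Thus the map $h$ has a cycle. It is injective on this cycle, so $F$ has a copy $B$ with $B_{h(i)}=q_i$ for all $i$ in the cycle. Then the edges $h(i)\to i$ form a directed cycle in $\Gamma(A,B)$, contradicting (b).

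Now take the smallest free role $i$. Add $A_i$ to $F_i$ if it is absent, and remove it if it is present. The set $F_i$ has a point other than $A_i$, so it remains nonempty and $R(F)$ is unchanged. The result is a cell because $i$ is free, and its copies are in $\cC$ by (a). The set of free roles is also unchanged, since all inequalities between points of $A$ hold. So we have an involution which changes the dimension by one and is defined on every cell except $(\{A_1\},\ldots,\{A_m\})$.
\end{proof}

To illustrate, take $\beta=231$, $\pi=2341$ and $A=(2,3,1)$. The copy $(2,4,1)$ is matched with the cell $(\{2\},\{3,4\},\{1\})$, and the copy $(3,4,1)$ is matched with $(\{2,3\},\{4\},\{1\})$. Only $A$ is left.

If $\pi\in\cG_k(\beta)$ has no lock, then by Lemma~\ref{lem-cycle} we can apply Lemma~\ref{lem-reduce} to the set of all copies. Combining this with Lemma~\ref{lem-sum} gives the following.

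\begin{cor}
\label{cor-main}
If $\pi\in\cG_k(\beta)$ has no lock then $\chi(\pi)=1$. Consequently
$$
g_k(\beta)=P_k(m)-\sum_\pi(\chi(\pi)-1),
$$
where the sum is over the $\pi\in\fS_{m+k}$ which have a lock.\hfill$\square$
\end{cor}

\section{Codimension two}
\label{sec-two}

We first describe zippers by words. Let $\gamma$ be indecomposable, $321$-avoiding and of length at least two. The graph whose edges are the inversions of an indecomposable permutation is connected. So there is only one way to split $\gamma$ into two increasing subsequences, namely into the set $X$ of left-to-right maxima and the set $Y$ of other points. Every point is in an inversion, and every inversion has its left point in $X$ and its right point in $Y$.

Label each point $X$ or $Y$, and let $u$ and $v$ be the words obtained by reading the labels from left to right and from bottom to top. These words determine $\gamma$. The word $u$ starts with $X$ and ends with $Y$, and its factors $XY$ mark the descents of $\gamma$. The word $v$ starts with $Y$ and ends with $X$, and its factors $YX$ mark the descents of $\gamma^{-1}$. So $\gamma$ is a zipper if and only if
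\begin{equation}
\label{eq-words}
u=X^a(YX)^sY^b\qquad\text{and}\qquad v=Y^c(XY)^tX^d
\end{equation}
for some $a,b,c,d\ge1$ and $s,t\ge0$. Equivalently, neither word has a factor $XY^rX$ or $YX^rY$ with $r\ge2$.

For a zipper $\gamma$, let $\gamma^+$ be the union of two increasing sequences $X$ and $Y$ with words
$$
u^+=X^a(YX)^{s+1}Y^b\qquad\text{and}\qquad v^+=Y^c(XY)^{t+1}X^d.
$$
For example, $21^+=2143$ and $231^+=24153$. Deleting the last $X$ and the last $Y$ from $u^+$ and $v^+$ gives $u$ and $v$, and so does deleting the first $X$ and the first $Y$. This produces two copies of $\gamma$ in $\gamma^+$, which we call the \emph{first} and \emph{second} copy, respectively.

If an interval of $\beta$ has a zipper $\gamma$ as its pattern, then we can replace it by an interval with pattern $\gamma^+$. If its pattern is $\gamma^c$, then we can replace it by $(\gamma^+)^c$. These $\zip(\beta)$ operations will be called \emph{extensions}. Each produces an element of $\cG_2(\beta)$ together with two copies of $\beta$ in it.

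\begin{lem}
\label{lem-class}
Every lock has at least two tracks. The extensions of $\beta$ are in bijection with the pairs consisting of a permutation $\pi\in\fS_{m+2}$ and a lock in $\pi$.
\end{lem}

\begin{proof}
Let $\{A,B\}$ be a lock with support $M$. By~\eqref{eq-paths}, each track lies on one of the horizontal paths of $\Gamma(A,B)$ and is visited in order. Suppose that no horizontal path meets two tracks. Then every horizontal edge goes from a role to its successor, and so can be replaced by a vertical directed path. A directed cycle would then give a closed directed walk of vertical edges, which is impossible. So some horizontal path contains two tracks, and likewise so does some vertical path. This proves the first statement.

Now let $\pi\in\fS_{m+2}$. There are exactly two tracks, $\pi=A\cup B$, and $M$ is the vertex set of both a horizontal and a vertical path. Thus $M$ corresponds to an interval of $\beta$, with pattern $\gamma$ say. Name the copies so that the roles in $M$ move right. They all move in the same vertical direction, and by taking complements if necessary we may assume that they move up. So $\Gamma(A,B)$ consists of the path through $M$ from left to right and the path through $M$ from bottom to top. A set which no edge leaves is a final segment of both paths, so strong connectivity means that $\gamma$ is indecomposable. The two tracks are increasing. Hence $\gamma$ avoids $321$ and the tracks are $X$ and $Y$.

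Suppose that $u$ has a factor $XY^rX$ or $YX^rY$ with $r\ge2$, occupying the roles from $e$ to $h$. Then $B_e=A_h$ and $B_{e+1}=A_{e+2}$ with $e+2<h$. So $B_e$ is to the right of $B_{e+1}$, a contradiction. The same argument applies to $v$, and so $\gamma$ is a zipper.

We next show that $\pi$ is determined. A role outside $M$ is played by the same point in $A$ and $B$, and it compares in the same way with all roles of $M$. So the points playing the roles of $M$ form an interval of $\pi$. It consists of the points $A_i$ for $i\in M$ together with $B_e$ and $B_f$, where $e$ and $f$ are the last roles of $X$ and $Y$. The point $B_f$ is rightmost, since $f=\max M$. The point $B_e$ is to the right of $A_{e+1}$ because of the edge $e\to e+1$. It is also to the left of $B_{e+1}$, which is $A_{e+2}$ if $e+1<f$ and is $B_f$ otherwise. Therefore the labels, read from left to right, form $u^+$. In the same way they form $v^+$ when read from bottom to top. So $\pi$, $A$ and $B$ arise from an extension. This extension is recovered from the support and the vertical direction of motion.

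Conversely, let $A$ and $B$ be the first and second copy produced by an extension of a zipper on the roles $M$, and define $e$ and $f$ as before. For $i\in M$, the point $B_i$ is the next point after $A_i$ with the same label. If $i\ne e,f$ then $B_i$ is a point of $A$ to the right of $A_i$, and so $x(B_i)\ge x(A_{i+1})$. The form of $u^+$ gives this inequality for $i=e$ as well. So $\Gamma(A,B)$ contains the path through $M$ from left to right, and similarly it contains the path from bottom to top. As $\gamma$ is indecomposable, $\{A,B\}$ is a lock.
\end{proof}

In codimension two, a lock cannot be circumvented by using other copies.

\begin{lem}
\label{lem-wall}
Let $\{A,B\}$ be a lock in $\pi\in\fS_{m+2}$ with support $M$. Then every copy $C$ in $\pi$ agrees on $M$ with $A$ or agrees on $M$ with $B$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-class} and symmetry, we may assume that $\pi$ is obtained by replacing a zipper $\gamma$ with $\gamma^+$. By~\eqref{eq-shift}, the points $C_i$ for $i\in M$ lie in the interval $\gamma^+$.

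We check that no $Y$-point of $\gamma^+$ is above and to the left of an $X$-point. This is clear if both points are in the first copy of $\gamma$. Otherwise, either the $Y$-point is the rightmost point of $\gamma^+$ or the $X$-point is the highest, and it is clear again. So every inversion of $\gamma^+$ has its left point in $X$ and its right point in $Y$.

Every point of $\gamma$ is in an inversion. Thus $C$ assigns $X$-points to the roles in $X$ and $Y$-points to the roles in $Y$, preserving their order. There is only one spare point with each label, so $C_i\in\{A_i,B_i\}$ for all $i\in M$. No edge of $\Gamma(A,B)$ leaves the set of $i\in M$ with $C_i=B_i$. Hence this set is empty or is all of $M$.
\end{proof}

We can now prove our main result.

\begin{thm}
\label{thm-two}
If $\pi\in\cG_2(\beta)$ has exactly $r$ locks, then $\chi(\pi)=r+1$. Consequently, for every $\beta\in\fS_m$,
$$
g_2(\beta)=\frac{m^4+2m^3+m^2+4m+4}{2}-\zip(\beta).
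$$
In other words, $j(\beta)=\zip(\beta)$.
\end{thm}

\begin{proof}
Consider a lock $\{A,B\}$ with support $M$, named so that its roles move right. By Lemma~\ref{lem-wall} it divides the copies into two nonempty sides. The \emph{left side} consists of those which agree with $A$ on $M$. If $p=\min M$, then $x(A_p)=p<x(B_p)$ by Lemma~\ref{lem-class}. So the left side is
$$
\{C\mid x(C_p)=p\}.
$$
These sets shrink as $p$ grows, so the left sides of the various locks are totally ordered by inclusion.

Suppose that a lock $\{A',B'\}$, with support $M'$ and named in the same way, has the same left side. Then on $M'$ the copy $A$ agrees with $A'$ and the copy $B$ agrees with $B'$. So $M'\subseteq M$, and by symmetry $M'=M$. In both locks the roles outside $M$ are played by all of the remaining points. Thus the two locks are equal. It follows that the $r$ locks divide the copies into exactly $r+1$ nonempty classes, where two copies are in the same class when no lock separates them.

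A cell with copies on both sides of $\{A,B\}$ would have a copy using $A_i$ for one role of $M$ and $B_h$ for another, contrary to Lemma~\ref{lem-wall}. So each class satisfies condition (a) of Lemma~\ref{lem-reduce}. It satisfies (b) by Lemma~\ref{lem-cycle}. Each class therefore contributes $1$ to $\chi(\pi)$. The formula for $g_2(\beta)$ now follows from Corollary~\ref{cor-main} and Lemma~\ref{lem-class}.
\end{proof}

Since the theorem computes $\chi(\pi)$ for each $\pi$ separately, it can be combined with the second part of Lemma~\ref{lem-sum}.

\begin{cor}
List the descent sets of the permutations in $\cG_2(\beta)$, followed by the descent sets of the permutations produced by the $\zip(\beta)$ extensions of $\beta$. The resulting multiset depends only on $m$ and $\Des\beta$.\hfill$\square$
\end{cor}

The formula also explains the upper bound of Ray and West and shows when it is attained. A permutation is \emph{layered} if it consists of decreasing intervals arranged in increasing order.

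\begin{cor}
We have $j(\beta)\le m-1$, with equality if and only if $\beta$ or $\beta^c$ is layered. In particular, a pattern which is Wilf equivalent to a layered pattern is layered or has a layered complement.
\end{cor}

\begin{proof}
We use the substitution decomposition tree of $\beta$, see~\cite{AA,BBCP}. Its leaves are the points of $\beta$. An internal node is either \emph{simple}, with at least four children, or \emph{linear}, with its children arranged in increasing or in decreasing order. Each interval with at least two points is, in a unique way, either a simple node or a union of two or more consecutive children of a linear node.

Consider such a union for a decreasing node. Its complement is decomposable and so is not a zipper. The union itself is a zipper exactly when it consists of two children, both of which are increasing permutations. So a decreasing node with $c$ children contributes at most $c-1$ to $\zip(\beta)$, with equality if and only if all its children are increasing. The complementary statement holds for increasing nodes. A simple node contributes at most $2<c-1$. The sum of $c-1$ over all internal nodes is $m-1$, which gives the bound. Equality holds exactly when there are no simple nodes and every child of a linear node is monotone in the opposite direction. This says that $\beta$ or $\beta^c$ is layered.
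\end{proof}

Typical patterns are far from this extreme.

\begin{cor}
If $\beta$ is chosen uniformly from $\fS_m$, then $j(\beta)=\bd(\beta)$ with probability $1-O(1/m)$. So $j(\beta)$ converges in distribution to a Poisson variable with mean $2$.
\end{cor}

\begin{proof}
Intervals of length two contribute $\bd(\beta)$ to $\zip(\beta)$. The expected number of intervals of length $\ell$ is $(m-\ell+1)^2/\binom{m}{\ell}$, and the sum of these numbers for $3\le\ell\le m-1$ is $O(1/m)$. The probability that $\beta$ itself avoids $321$ or $123$ is at most $2\cdot4^m/m!$. Finally, Kaplansky~\cite{Kap} proved that $\bd(\beta)$ has the stated limit law.
\end{proof}

\section{Codimension three}
\label{sec-three}

Call $\beta$ \emph{sparse} if no connected subgraph of $G(\beta)$ with at most $11$ vertices has more edges than vertices.

\begin{prop}
The proportion of patterns in $\fS_m$ which are not sparse is $O(1/m)$.
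\end{prop}

\begin{proof}
For uniformly random $\beta$, we count subgraphs with $w\le11$ vertices, $e_1$ horizontal edges and $e_2$ vertical edges. The vertices and horizontal edges form $w-e_1$ runs of consecutive roles, so they can be chosen in $O(m^{w-e_1})$ ways. There are boundedly many ways to specify which pairs are to be the vertical edges, and these pairs must form a forest. There are $O(m^{w-e_2})$ assignments of values to the vertices which realize them, each occurring with probability $O(m^{-w})$. So the expected number of subgraphs is $O(m^{w-e_1-e_2})$, which is $O(1/m)$ when $e_1+e_2>w$.
\end{proof}

\begin{thm}
\label{thm-three}
If $\beta\in\fS_m$ is sparse, then
$$
g_3(\beta)=\frac{m^6+6m^5+10m^4+10m^3+37m^2+44m+36}{6}-(m^2+4m-3)\bd(\beta)-4\tri(\beta).
$$
\end{thm}

\begin{proof}
Call distinct roles $i$ and $h$ \emph{close} if $|i-h|\le3$ and $|\beta_i-\beta_h|\le3$. For such a pair, let $E(i,h)$ be the union of the horizontal and vertical paths of $G(\beta)$ between $i$ and $h$. It is connected, it has at most six vertices, and all of its degrees are even. Different pairs give different edge sets. A connected graph with two different nonempty even edge sets has more edges than vertices. So sparseness implies that
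\begin{equation}
\label{eq-disj}
\text{the subgraphs $E(i,h)$ for different close pairs are vertex disjoint.}
\end{equation}
Every bond and every triangle is one of these subgraphs.

Let $\pi\in\fS_{m+3}$. If one point plays two different roles, in different copies, then these roles are close by~\eqref{eq-shift}. So by~\eqref{eq-disj}, a point which plays a role in a bond or triangle $Z$ never plays a role outside $Z$.

\medskip
\noindent\textbf{The possible locks.}
A track with three roles would give two close pairs with a common role. So the support $M$ of a lock $\{A,B\}$ has at most six elements. The digraph $\Gamma(A,B)$ is strongly connected and, by sparseness, has at most $\#M$ edges. Hence it is a single directed cycle. By~\eqref{eq-paths} no role has a successor. So each track is a single role, $M$ is a bond or a triangle, and the $2\,\#M$ points $A_i,B_i$ for $i\in M$ are distinct.

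All locks in $\pi$ have the same support. For suppose that $\{A,B\}$ has support $Z$ and that another lock has support $Z'\ne Z$. These sets are disjoint by~\eqref{eq-disj}. At least $2\,\#Z'$ points play roles in $Z'$, and exactly $\#Z'$ of them are among the $m+\#Z$ points of $A\cup B$. So $\pi$ has at least $m+\#Z+\#Z'\ge m+4$ points, a contradiction. We may therefore evaluate the sum in Corollary~\ref{cor-main} one support at a time.

\medskip
\noindent\textbf{A triangle contributes $4$.}
By symmetry, we may assume that the triangle is $Z=\{a,b,c\}$ with $b=a+1$, $c=a+2$ and $\beta_c=\beta_a+1$. Name the copies in a lock with support $Z$ so that its cycle is $a\to b\to c\to a$. Then $\pi=A\cup B$, and the three edges say that
\begin{gather*}
x(A_a)<x(A_b)<x(A_c),\,x(B_a)<x(B_b)<x(B_c),\\
y(B_a)<y(B_c)<y(A_a)<y(A_c).
\end{gather*}
By~\eqref{eq-disj}, the role $b$ is not close to $a$ or $c$. So some role outside $Z$ has its value between $\beta_b$ and the two values $\beta_a,\beta_c$. It follows that all comparisons between points of $\pi$ are forced except for two: the horizontal order of $A_c$ and $B_a$, and the vertical order of $A_b$ and $B_b$. Each of the four choices gives a lock.

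Let $C$ be any copy in one of these permutations. The roles of $Z$ must be played by the six points above, and the other roles by all of the remaining points. Since $b$ is not close to $a$ or $c$, we have $C_b\in\{A_b,B_b\}$, while $(C_a,C_c)$ is an increasing pair among the other four points. The only candidates are $(A_a,A_c)$, $(B_a,B_c)$ and possibly $(B_a,A_c)$. The first forces $C_b=A_b$ and the second forces $C_b=B_b$. The third has neither $A_b$ nor $B_b$ horizontally between its points. So $A$ and $B$ are the only copies and $\chi(\pi)=2$. Since the lock is unique, the four choices give four different permutations.

\medskip
\noindent\textbf{A bond contributes $m^2+4m-3$.}
By symmetry, we may assume that the bond $Z$ has pattern $12$. By Lemma~\ref{lem-class}, $\pi$ has a lock with support $Z$ if and only if it contains the permutation of length $m+2$ obtained from $\beta$ by replacing $Z$ with $3412$. The same lemma shows that there are no locks in codimension one, so that $g_1=P_1$. Hence there are $(m+2)^2+1$ such $\pi$.

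Fix one of them, and let $N$ be the set of points which play a role of $Z$ in some copy. The other roles require $m-2$ points outside $N$, so $\#N$ is $4$ or $5$.

If $\#N=4$, then $N$ has pattern $3412$ and the copies fall into two classes according to which increasing pair of $N$ they use. No cell has copies in both classes, and every lock has one copy in each. So $\chi(\pi)=2$ by Lemmas~\ref{lem-cycle} and~\ref{lem-reduce}.

If $\#N=5$, then the roles outside $Z$ are played by the same points in every copy. So $N$ is an interval, and $\pi$ is obtained from $\beta$ by replacing $Z$ with some $\theta\in\cG_1(3412)$. The cells of $\pi$ correspond to the cells of $\theta$ for the pattern $12$. Thus $\chi(\pi)=\chi_{12}(\theta)$, where the subscript records the pattern.

There are $17$ permutations $\theta\in\cG_1(3412)$. For the permutation $\pi$ obtained from any of them, $N$ is the set of points of $\theta$ which lie in an increasing pair. So $\chi(\pi)=\chi_{12}(\theta)$ for all $17$, both sides being $2$ when $\#N=4$. These $\theta$ are precisely the elements of $\fS_5$ having a lock for the pattern $12$. Corollary~\ref{cor-main} for that pattern gives
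$$
\sum_\theta(\chi_{12}(\theta)-1)=P_3(2)-g_3(12)=128-119=9.
$$
All of the other $\pi$ have $\#N=4$. So the contribution of $Z$ is
$$
(m+2)^2+1-17+9=m^2+4m-3,
$$
and the theorem follows from Corollary~\ref{cor-main}.
\end{proof}

\section{Arbitrary codimension}
\label{sec-all}

When the incidence graph has no short cycles, the reduction of Section~\ref{sec-gen} never gets stuck.

\begin{thm}
\label{thm-girth}
Suppose that $G(\beta)$ has no cycle of length at most $2k$. Then $g_k(\beta)=P_k(m)$. Furthermore, among such patterns the distribution of $\Des$ over $\cG_k(\beta)$ depends only on $m$, $k$ and $\Des\beta$.
\end{thm}

\begin{proof}
Suppose that $\pi\in\fS_{m+k}$ has a lock. If a role $i$ has a successor $h$, then $|i-h|\le k$ and $|\beta_i-\beta_h|\le k$ by~\eqref{eq-shift}. The horizontal and vertical paths between $i$ and $h$ would then contain a cycle of length at most $2k$. So every track is a single role and the support has at most $k$ elements. But the support contains a cycle of $G(\beta)$, a contradiction. Now apply Corollary~\ref{cor-main} and Lemma~\ref{lem-sum}.
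\end{proof}

For each $k$, such patterns exist in all large lengths. Indeed, the proportion of $4$-regular graphs on $m$ vertices with no cycle of length at most $2k$ tends to a positive limit~\cite{Bol}, and almost every $4$-regular graph is a union of two Hamiltonian cycles~\cite{KW}. Deleting one edge from each of these cycles gives an incidence graph.

For an arbitrary pattern, $P_k(m)$ still gives the three leading terms of $g_k(\beta)$.

\begin{thm}
For fixed $k\ge2$ we have $g_k(\beta)=P_k(m)+O(m^{2k-3})$, uniformly for $\beta\in\fS_m$.
\end{thm}

\begin{proof}
For a permutation $\rho$, let $c(\rho)$ be the sum of $(-1)^{\#\rho-\#U}$ over all sets $U$ of its points which contain a copy of $\beta$. By inclusion-exclusion, the sum of $c$ over the patterns of all subsets of $\pi$ is $1$ if $\pi$ contains $\beta$ and is $0$ otherwise. Putting $c_d=\sum_{\rho\in\fS_{m+d}}c(\rho)$, we get
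$$
g_k(\beta)=\sum_{d=0}^k c_d\binom{m+k}{k-d}^2(k-d)!.
$$
Comparing with~\eqref{eq-P} for $k=0,1,2$ shows that $c_0=1$, $c_1=-a_1(m)$ and $c_2=a_2(m)-j(\beta)$. Since $j(\beta)<m$ and $a_d(m)=O(m^d)$, it suffices to prove that $c_d=O(m^d)$.

If some point of $\rho$ lies in no copy, then adding and removing that point shows that $c(\rho)=0$. In any case, $|c(\rho)|$ is at most $2^d$ times the number of copies in $\rho$. So it is enough to bound the number of pairs $(\rho,A)$ where $A$ is a copy and every point of $\rho$ lies in some copy. Such a pair is determined by the coordinates of the $d$ points outside $A$. By~\eqref{eq-shift}, there are at most $(d+1)^2m$ choices for each of them.
\end{proof}

\section{Future Work}

Theorem~\ref{thm-three} does need a hypothesis on $\beta$. For $\beta=123$ its right-hand side is $592$, whereas $g_3(123)=588$. In general there are locks with three long tracks, and the analogue of Lemma~\ref{lem-wall} can fail in codimension three. By Corollary~\ref{cor-main}, what remains of Vatter's second problem is the following.

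\begin{quest}
Can the sum of $\chi(\pi)-1$ over the $\pi\in\fS_{m+3}$ having a lock be expressed by simple statistics of $\beta$ when $\beta$ is not sparse?
\end{quest}

In every case treated here, $\chi(\pi)\ge1$ for all $\pi$ containing $\beta$. If this were always true, then the patterns of Theorem~\ref{thm-girth} would be contained in the largest possible number of permutations of length $m+k$.

\begin{quest}
Is $g_k(\beta)\le P_k(m)$ for all $k$ and all $\beta\in\fS_m$?
\end{quest}

\end{document}
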